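\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}

\begin{document}

\title[Critical behavior of kinetically constrained lattice gases]{Critical behavior and diffusivity of kinetically constrained lattice gases in dimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shapira divided one-dimensional kinetically constrained lattice gases into three classes. Only one of them, the one-sided models, has an ergodicity phase transition. We describe this transition for every one-sided model. The critical vacancy density $q_c$ is given by a deterministic packing problem and can be computed to any precision. The critical exponents do not depend on the constraint. The model is ergodic if and only if $q\ge q_c$, and its diffusion coefficient is positive if and only if $q>q_c$. In particular, this proves Shapira's conjecture on diffusivity above $q_c$.
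\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained lattice gas (KCLG), a particle may jump to an empty neighboring site only when there are enough vacancies nearby. Such systems were proposed as models of glassy dynamics \cite{KA}. Their equilibrium is a product measure, but when the density $q$ of vacancies is small some particles may be blocked forever.

For the analogous models without a conservation law there is an extensive universality theory \cite{HT}. The corresponding theory for KCLGs was initiated by Shapira \cite{Sh}. He proved that a one-dimensional KCLG is noncooperative, blocked or one-sided, and that the critical parameter $q_c$ for ergodicity is accordingly $0$, $1$, or in $(0,1)$. For a one-sided model of range $r$ his argument gives $\frac1{r+1}\le q_c\le\frac r{r+1}$, by comparison with two solvable models of East type. He also proved that the diffusion coefficient of a one-sided model is positive for $q$ close enough to $1$, and conjectured that it is positive for all $q>q_c$ \cite[Conjecture 2.6]{Sh}. For noncooperative models positivity was already known \cite{ShNC}.

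One of the two solvable models had been studied by Wang and Yang \cite{WY}. They identified its critical density, and found numerically diffusive transport in the ergodic phase, an order parameter exponent $1$ and a correlation length exponent $2$. The same exponents come from an effective random walk description of dipole-conserving chains \cite{MKH}, and Wang and Yang suggested that they are largely independent of the microscopic rules.

This article treats all one-sided models, at all densities. We characterize $q_c$, prove that the exponents $1$ and $2$ hold throughout the class, and prove the conjecture of \cite{Sh}. We also settle the critical case: at $q_c$ every one-sided model is ergodic and has zero diffusion coefficient.

In the solvable models of \cite{Sh}, blocking is decided by an explicit random walk. A general constraint may involve both sides of the edge, and offers no such formula. We ask instead how tightly $n$ particles can be packed against a wall. The answer is additive in $n$ up to a bounded error, and this restores the random walk picture up to logarithmic errors. For diffusivity we use a path argument, as in \cite{BT,Sh}. The restriction to large $q$ in \cite{Sh} arises because rearranging $\ell$ sites costs a factor $2^\ell$, which must be offset by the probability that so many sites are needed. We remove it by showing that this probability can be squared at polynomial cost.

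Section \ref{sec:setting} contains the definitions and results. The packing problem is studied in Section \ref{sec:packing} and the associated random walk in Section \ref{sec:walk}. The two theorems are proved in Sections \ref{sec:proof_qc} and \ref{sec:proof_D}. In Section \ref{sec:SOC} we deduce that a block of vacancies spreads to exactly the critical density, as predicted in \cite{Sh}.

\section{Setting and main results}\label{sec:setting}

We work in the setting of \cite{Sh}. A site $x$ is filled in $\eta\in\Omega=\{0,1\}^{\Z}$ if $\eta(x)=1$, and empty otherwise. The \emph{edge} $x$ is the pair $\{x,x+1\}$, and $\eta^{x,x+1}$ is obtained from $\eta$ by exchanging the values at its ends. We write $(\tau_x\eta)(y)=\eta(x+y)$.

\begin{defn}
A KCLG is a Markov process on $\Omega$ with generator
\[
\mathcal L\varphi(\eta)=\sum_{x\in\Z}c(\tau_x\eta)\left(\varphi(\eta^{x,x+1})-\varphi(\eta)\right),
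\]
where $c:\Omega\to[0,\infty)$ is nonincreasing and, for some integer $r\ge1$, depends only on the sites of $[-r,-1]\cup[2,r+1]$.\footnote{If $c$ also depends symmetrically on $\eta(0)$ and $\eta(1)$, replace it by its value at $\eta(0)=1$, $\eta(1)=0$. This does not change the generator.}
\end{defn}

The process is reversible for the product measure $\mu=\mu_q$ under which each site is empty with probability $q\in(0,1)$.

\begin{defn}
The exchange at the edge $x$ is \emph{legal} in $\eta$ if $c(\tau_x\eta)>0$. Two configurations are \emph{connected} if a finite path of legal exchanges joins them. They are \emph{connected in} an interval if the path can be chosen to act inside the interval, and to remain legal when all sites outside it are filled. Let
\[
\theta_L(q)=\mu_q\left[\eta\text{ and }\eta^{0,1}\text{ are not connected in }[-L,L]\right].
\]
As $L\to\infty$ this decreases to the probability $\theta_\infty(q)$ that $\eta$ and $\eta^{0,1}$ are not connected. The model is \emph{ergodic} at $q$ if $\theta_\infty(q)=0$, and $q_c$ is the infimum of such $q$ (with $q_c=1$ if there are none).
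\end{defn}

A model is \emph{one-sided} if exactly one of $c(\One_{[1,\infty)})$ and $c(\One_{(-\infty,0]})$ is nonzero. After a reflection we may assume that it is the first. By monotonicity, this means:
\begin{align}
&\text{the edge $x$ is legal if $[x-r,x-1]$ is empty;}\label{eq:O1}\\
&\text{the edge $x$ is not legal if $[x-r,x-1]$ is filled.}\label{eq:O2}
\end{align}

\begin{defn}\label{def:W}
A \emph{cluster} is a sequence of integers $X=(X_1,\dots,X_n)$ with $1\le X_1<\dots<X_n$. We identify it with the configuration having particles at these sites and nowhere else in $\Z$. Write $X\sim X'$ if there is a legal path of clusters from $X$ to $X'$; thus no particle may leave $[1,\infty)$. Let $s_i=(r+1)i-r$, and call $X$ \emph{accessible} if $X\sim(s_1,\dots,s_n)$. The \emph{packing length} is
\[
W(n)=\min\{X_n:(X_1,\dots,X_n)\text{ is accessible}\}.
\]
\end{defn}

By Lemma \ref{lem:normal} below, only paths inside $[1,s_n]$ need to be considered, so $W(n)$ is found by a finite search. Our main result is the following.

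\begin{thm}\label{thm:qc}
Consider a one-sided KCLG.
\begin{enumerate}
\item For every $n\ge1$,
\[
1-\frac{n}{W(n)}\le q_c\le1-\frac{n}{W(n)+r}.
\]
The two bounds differ by at most $r/n$, so $q_c=1-\lim_n n/W(n)$.
\item For every compact interval $I\subset(0,1)$ there are $\delta,C>0$ such that, for all $q\in I$ and $L\ge1$, with $\eps=|q-q_c|$,
\begin{alignat*}{2}
\delta\,(\eps+L^{-1/2})&\le\theta_L(q)\le C\,(\eps+L^{-1/2})&\qquad&\text{if }q\le q_c,\\
\delta\,L^{-1/2}e^{-C\eps^2L}&\le\theta_L(q)\le C\,L^{-1/2}e^{-\delta\eps^2L}&&\text{if }q\ge q_c.
\end{alignat*}
In particular, the model is ergodic if and only if $q\ge q_c$.
\end{enumerate}
\end{thm}

Hence $\theta_\infty(q)$ vanishes linearly as $q\uparrow q_c$, and the correlation length is of order $|q-q_c|^{-2}$ on both sides of the transition.

The diffusion coefficient is given by the variational form of the Green--Kubo formula (\cite[Proposition II.2.2]{Spohn}, see also \cite{ShTh}):
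\begin{equation}\label{eq:D}
D(q)=\frac1{2q(1-q)}\inf_\varphi\mu_q\left[c\,J_\varphi^2\right],
\end{equation}
where $\varphi$ ranges over local functions and
\[
J_\varphi(\eta)=\eta(0)-\eta(1)+\sum_{x\in\Z}\left(\varphi(\tau_x(\eta^{0,1}))-\varphi(\tau_x\eta)\right).
\]

\begin{thm}\label{thm:D}
For a one-sided KCLG, $D(q)>0$ if and only if $q>q_c$. Moreover, $D(q)\to0$ as $q\downarrow q_c$.
\end{thm}

Blocked models have $q_c=1$, and noncooperative models have $D>0$ at all densities \cite{Sh,ShNC}. We therefore obtain \cite[Conjecture 2.6]{Sh}.

\begin{cor}
Every one-dimensional KCLG satisfies $D(q)>0$ for $q_c<q<1$.
\end{cor}

From now on the model is one-sided, and $\delta$ and $C$ denote positive constants that may change from line to line.

\section{The packing problem}\label{sec:packing}

This section is deterministic. Particles are labeled from left to right, and keep their labels along a path. We will use three simple facts.

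\begin{description}
\item[Deletion] If some particles are erased from every configuration of a legal path, the others still follow a legal path. This is monotonicity.
\item[Sliding] In a cluster, particle $i$ can move freely within the interval $[X_{i-1}+r+1,X_{i+1}-1]$, by \eqref{eq:O1}. For $i=1$ the left endpoint is $1$, and for $i=n$ there is no right endpoint.
\item[Screening] The legality of an exchange inside $(-\infty,y]$ does not depend on the sites of $[y+r+1,\infty)$, and vice versa.
\end{description}

\subsection{The packing constant}

\begin{lem}\label{lem:normal}
Let $X=(X_1,\dots,X_n)$ be a cluster. Put $\Delta_0=0$ and $\Delta_i=X_i-s_i$, and let $j\in[0,n]$ be the first index at which $\Delta$ is minimal.
\begin{enumerate}
\item $X\sim(X_1,\dots,X_j,s_{j+1},\dots,s_n)$ by a path inside $[1,\max(X_n,s_n)]$.
\item If $X$ is accessible, then $X\sim(s_1,\dots,s_n)$ by a path inside $[1,\max(X_n,s_n)]$.
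\end{enumerate}
\end{lem}

\begin{proof}
(1) For $i=j+1,\dots,n$ in this order, slide particle $i$ to the left until it reaches $s_i+\Delta_j$. Then, in the opposite order, slide each of these particles to the right until it reaches $s_i$. This is possible since $\Delta_j\le\Delta_i$ and $\Delta_j\le0$.

(2) We use induction on $n$, the case $n=0$ being empty. If $X_n\ge s_n$ then $j<n$. Apply (1). The cluster $(X_1,\dots,X_j)$ is accessible by deletion, and lies in $[1,s_j]$. By induction it can be brought to $(s_1,\dots,s_j)$ inside $[1,s_j]$, and by screening the other particles do not interfere. If $X_n<s_n$, follow a path from $X$ to $(s_1,\dots,s_n)$ until particle $n$ first reaches $s_n$, and then use the previous case.
\end{proof}

\begin{prop}\label{prop:gamma}
There is $\gamma\in(1,r+1]$ such that $\gamma n-r\le W(n)\le\gamma n$ for all $n\ge1$.
\end{prop}

\begin{proof}
We claim that
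\begin{equation}\label{eq:additive}
W(n)+W(k)\le W(n+k)\le W(n)+W(k)+r.
\end{equation}
Consider a path of clusters starting at $(s_1,\dots,s_{n+k})$. By deletion the first $n$ particles always form an accessible cluster, so particle $n$ never goes to the left of $W(n)$. Hence the last $k$ particles, translated by $-W(n)$, follow a legal path of clusters. Their initial positions are $s_{n+i}-W(n)\ge s_{n+i}-s_n\ge s_i$, so these clusters are accessible by Lemma \ref{lem:normal}(1). This gives the first inequality.

For the second, bring the first $n$ particles into $[1,W(n)]$ by a path inside $[1,s_n]$. Next slide particle $n+i$ to $W(n)+r+s_i$, for $i=1,\dots,k$. By screening, these $k$ particles can then be packed into $W(n)+r+[1,W(k)]$.

By \eqref{eq:additive} and Fekete's lemma, $\gamma=\lim W(n)/n$ exists and equals both $\sup W(n)/n$ and $\inf(W(n)+r)/n$. Since $W(1)=1$, we have $\gamma\le r+1$. By \eqref{eq:O2} no particle of the cluster $(1,\dots,r+1)$ can move, so it is not accessible. Hence $W(r+1)>r+1$ and $\gamma>1$.
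\end{proof}

Set $q_*=1-1/\gamma\in(0,1)$. We will see in Section \ref{sec:proof_qc} that $q_c=q_*$.

\begin{rem}
Suppose that the edge $x$ is legal exactly when at least $k$ sites of $[x-r,x-1]$ are empty, where $1\le k\le r$, and let $p=r+1-k$. Particle $n>p$ can jump leftward to $x$ only if particle $n-p$ is to the left of $x-r$, so $W(n)\ge W(n-p)+r+1$. Conversely, the periodic pattern of $p$ particles followed by $k$ vacancies can be built by bringing in the particles one at a time. Thus $\gamma=(r+1)/p$ and $q_*=k/(r+1)$. The cases $k=1$ and $k=r$ are the two models solved in \cite{Sh}.
\end{rem}

Both bounds on $q_c$ will be expressed through the following notion.

\begin{defn}
Let $(S_i)$ be a real sequence with $S_0=0$, and let $b$ be a function on the positive integers. An index $j\ge1$ is a \emph{$b$-record} of $S$ if $S_j-S_{j-i}\ge b(i)$ for all $1\le i\le j$.
\end{defn}

\subsection{Upper bound}

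We first give a condition under which an edge can be made legal. For clusters in $[1,L]$, write $X\approx_LX'$ if they are joined by a path inside $[1,L]$ which remains legal when $(L,\infty)$ is filled. Such a path is legal whatever the configuration on $(L,\infty)$. Let $B_{n,L}=(L-n+1,\dots,L)$. Let $U(n)$ be the least integer $u\ge n$ such that for every $L\ge u$ there is a cluster $X$ in $[1,u]$ with $B_{n,L}\approx_LX$. We set $U(0)=0$.

\begin{lem}\label{lem:U}
$U(n)\le\gamma n+C\log(n+2)$.
\end{lem}

\begin{proof}
For $L\ge s_n$, sliding gives $B_{n,L}\approx_L(s_1,\dots,s_n)$. Consequently $W(n)\le U(n)\le s_n$. Put $\lambda=(\gamma-1)/r$. We claim that
\begin{equation}\label{eq:Urec}
U(n+k)\le W(k)+r+U(n)\qquad\text{for }1\le k\le\lambda n.
\end{equation}
Let $L\ge W(k)+r+U(n)$ and start from $B_{n+k,L}$. Since $W(k)\ge k$ and $U(n)\ge\gamma n-r$,
\[
L-n\ge k+(\gamma-1)n\ge(r+1)k=s_k+r.
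\]
So the first $k$ particles can slide to $s_1,\dots,s_k$, and $[1,s_k]$ is screened from the other particles. By Lemma \ref{lem:normal}(2) these $k$ particles can be brought into $[1,W(k)]$. Now apply the definition of $U(n)$ to the last $n$ particles, with the origin moved to $W(k)+r$. This proves \eqref{eq:Urec}.

Since $W(k)\le\gamma k$, the quantity $U(n)-\gamma n$ increases by at most $r$ when $n$ is replaced by any integer in $(n,(1+\lambda)n]$. Every $n$ is reached from a bounded initial value in $O(\log n)$ such steps.
\end{proof}

We can therefore fix $f(i)=A\log(i+2)$, with $A>0$ so large that
\[
U(i-1)+2r+1\le\gamma i+f(i)\qquad\text{for all }i\ge1.
\]
Call a cluster \emph{sparse} if $X_i\ge\gamma i+f(i)-r$ for all $i$.

\begin{lem}\label{lem:sparse}
Let $X=(X_1,\dots,X_n)$ be sparse.
\begin{enumerate}
\item $(X_1,\dots,X_{n-1})\approx_{X_n-1}X'$ for some cluster $X'$ in $[1,X_n-r-1]$.
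\item $X\approx_LB_{n,L}$ for every $L\ge X_n$. In particular, $X$ is accessible.
\end{enumerate}
\end{lem}

\begin{proof}
For $n=1$, (1) is empty and (2) follows by sliding. Let $n\ge2$ and assume (2) for $n-1$. Then $(X_1,\dots,X_{n-1})\approx_{X_n-1}B_{n-1,X_n-1}$. Since $U(n-1)\le X_n-r-1$, the definition of $U$ gives (1). For (2), follow the path in (1), slide particle $n$ to $L$, and follow the same path backwards. Then apply the induction hypothesis in $[1,L-1]$. Accessibility follows by taking $L$ large.
\end{proof}

Let $\eta\in\Omega$ have infinitely many particles on the negative half-line. Denote their positions by $\xi_1>\xi_2>\cdots$, set $\xi_0=0$, and define
\[
Z_j=-\xi_j-\gamma j.
\]

\begin{cor}\label{cor:unblock}
If $j$ is an $f$-record of $Z$, then $\eta$ and $\eta^{0,1}$ are connected in $[\xi_j,1]$.
\end{cor}

\begin{proof}
The hypothesis says that $X_i=\xi_{j-i}-\xi_j-r$, $1\le i\le j$, is a sparse cluster. The sites $\xi_j+1,\dots,\xi_j+r$ are empty and screen it from the left. After translation, Lemma \ref{lem:sparse}(1) gives a path inside $(\xi_j+r,-1]$ which empties $[-r,-1]$, and which is legal whatever the configuration outside $(\xi_j,-1]$. Follow this path, exchange $0$ and $1$, and follow it backwards.
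\end{proof}

\subsection{Lower bound}

We now give a condition under which particles cannot move. Fix a legal path of clusters starting at $X$, and let $m_i$ be the leftmost position of particle $i$ along it. Set $X_0=m_0=0$ and
\[
Y_i=\gamma i-X_i.
\]

\begin{lem}\label{lem:displacement}
There is $A'>0$, depending only on the model, such that with $h(i)=A'\log(i+2)$, every label $n$ satisfies
\[
\gamma n-m_n\le\max_{0\le i\le n}\left\{Y_i+h(n-i)\right\}.
\]
\end{lem}

\begin{proof}
Let $0\le j<k\le n$. Let $w$ be the largest integer such that $w\le m_j$ and
\[
X_i-w\ge\gamma(i-j)+f(k-j)\qquad\text{for all }j<i\le k.
\]
By deletion, particles $j+1,\dots,k$, translated by $-w$, follow a legal path of clusters. Its first cluster is sparse, hence accessible. Therefore $m_k\ge w+W(k-j)\ge w+\gamma(k-j)-r$, which gives
\[
\gamma k-m_k\le r+\max\Big\{\gamma j-m_j,\ \max_{j<i\le k}Y_i+f(k-j)+1\Big\}.
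\]
Iterate this inequality along the indices $k_l=\max(n+1-2^l,0)$, $l\ge0$, until $k_l=0$. For $i\in(k_{l+1},k_l]$, the term $Y_i$ appears with an error at most $(l+1)r+f(2^l)+1$, and $2^l\le n-i+1$. The term $Y_0=0$ appears with the error $r\lceil\log_2(n+1)\rceil$.
\end{proof}

Since $\gamma>1$, we may define
\[
a=\Big\lceil\max_{i\ge0}\left(h(i)-(\gamma-1)i\right)\Big\rceil,\qquad K=(a+1)r,
\]
and
\[
g(i)=\min\left\{(\gamma-1)i,\ (\gamma-1)K+h(i)\right\}.
\]

\begin{cor}\label{cor:block}
If $k>K$ is a $g$-record of $Y$, then particles $k-r,\dots,k$ occupy consecutive sites and do not move along any legal path of clusters starting at $X$.
\end{cor}

\begin{proof}
Let $n=k-K$. The inequality $Y_k-Y_n\ge g(K)=(\gamma-1)K$ means that $X_k-X_n\le K$. So particles $n,\dots,k$ initially occupy consecutive sites, and $Y_k-Y_n=(\gamma-1)K$. For $0\le i\le n$ it follows that
\[
Y_n-Y_{n-i}\ge g(K+i)-(\gamma-1)K\ge\min\{(\gamma-1)i,h(i)\}\ge h(i)-a.
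\]
Write $d_j=X_j-m_j$. By Lemma \ref{lem:displacement}, $d_n\le a$.

Suppose that $n+r\le j\le k$ and $d_j\ge1$. When particle $j$ first reaches $m_j$, the interval $[m_j-r,m_j-1]$ contains a vacancy, by \eqref{eq:O2}. At that time particle $j-r$ is to the left of $m_j-r$, so $d_{j-r}\ge d_j+1$. Since $k-r=n+ar$, the inequality $d_{k-r}\ge1$ would imply $d_n\ge a+1$.

Thus particle $k-r$ never goes to the left of its initial position. As long as particle $k$ is at $X_k$, the interval $[X_k-r,X_k-1]$ is therefore filled, and by \eqref{eq:O2} particle $k$ cannot move.
\end{proof}

\section{Records of the random walk}\label{sec:walk}

Under $\mu_q$ the gaps $\xi_{j-1}-\xi_j$ are independent, and equal $k\ge1$ with probability $(1-q)q^{k-1}$. So $Z$ is a random walk with drift
\[
\frac1{1-q}-\gamma=\frac{\gamma(q-q_*)}{1-q}.
\]
Let $(S,b)$ be either of the pairs $(Z,f)$ and $(-Z,g)$. In both cases $b$ is positive, subadditive and of logarithmic growth. Define
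\[
u_n=\mu_q\left[S_i\ge b(i)\text{ for all }1\le i\le n\right],\qquad t_n=\mu_q\left[S\text{ has no $b$-record in }[1,n]\right],
\]
with $u_0=t_0=1$. Every $u_n$ is positive: take large gaps for the first pair, and gaps equal to $1$ for the second.

\begin{prop}\label{prop:walk}
Let $I\subset(0,1)$ be a compact interval containing $q_*$, and put $\eps=|q-q_*|$. The following hold uniformly in $q\in I$ and $n\ge1$.
\begin{enumerate}
\item If $S$ has nonnegative drift, then $u_n\ge\delta(\eps+n^{-1/2})$ and $t_n\le Cn^{-1/2}e^{-\delta\eps^2n}$.
\item If $S$ has nonpositive drift, then $u_n\ge\delta n^{-1/2}e^{-C\eps^2n}$ and $t_n\le C(\eps+n^{-1/2})$.
\end{enumerate}
\end{prop}

We use classical facts about a nondegenerate centered walk $S$ of finite variance (see \cite{Feller,Kozlov,PP}). Its first negative value has finite mean, and for $y\ge0$ and $n\ge1$,
\begin{equation}\label{eq:classical}
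\begin{gathered}
\mathbb P\Big[\min_{i\le n}S_i\ge0\Big]\ge\frac{\delta}{\sqrt n},\qquad
\mathbb P\Big[\min_{i\le n}S_i\ge-y\Big]\le\frac{C(1+y)}{\sqrt n},\\
\sup_x\mathbb P\left[x\le S_n\le x+y\right]\le\frac{C(1+y)}{\sqrt n}.
\end{gathered}
\end{equation}
We also use the Harris inequality for events that are monotone in the steps of $S$.

\begin{proof}[Proof of the bounds on $u_n$]
\emph{Zero drift.} This case is contained in the boundary crossing estimates of Pemantle and Peres \cite{PP}; we include a short proof. Let $E=\{S_i\ge0\text{ for all }i\le2n\}$, let $3\le k\le n$, and put $l=\lfloor k/3\rfloor$. On $E\cap\{S_k<b(k)\}$ we have
\[
\min_{i\le l}S_i\ge0,\qquad\max_{i\le l}(S_k-S_{k-i})\le b(k),\qquad\min_{i\le n}(S_{k+i}-S_k)\ge-b(k).
\]
These three events involve disjoint sets of steps. Given those steps, $S_{k-l}-S_l$ must lie in a prescribed interval of length $b(k)$. By \eqref{eq:classical},
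\[
\mu_{q_*}\left[E,\ S_k<b(k)\right]\le C(1+b(k))^3k^{-3/2}n^{-1/2}.
\]
For a large constant $k_0$, the sum over $k_0\le k\le n$ is at most $\mu_{q_*}[E]/2$. Hence with probability at least $\delta n^{-1/2}$ we have $S_k\ge b(k)$ for all $k_0\le k\le n$. By the Harris inequality, $u_n\ge u_{k_0}\,\delta n^{-1/2}$.

\emph{Negative drift.} Let $T$ be the first time at which $S$ is negative. Optional stopping gives $\mu_{q_*}[S_n\One_{T>n}]\le\mu_{q_*}[|S_T|]<\infty$. By Markov's inequality and the previous case, for a large constant $R$,
\begin{equation}\label{eq:tube}
\mu_{q_*}\left[S_i\ge b(i)\text{ for all }1\le i\le n,\ S_n\le R\sqrt n\right]\ge\delta n^{-1/2}.
\end{equation}
The law of the first $n$ gaps under $\mu_q$ has density $\exp(n\psi(q)+Z_n\log(q/q_*))$ with respect to their law under $\mu_{q_*}$, where
\[
\psi(q)=\log\frac{1-q}{1-q_*}+(\gamma-1)\log\frac q{q_*}.
\]
Since $\psi(q_*)=\psi'(q_*)=0$, on the event in \eqref{eq:tube} this density is at least $\exp(-C\eps^2n-C\eps\sqrt n)$. As $\eps\sqrt n\le1+\eps^2n$, the bound follows.

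\emph{Positive drift.} The steps of $S$ dominate stochastically those at $q_*$, so $u_n\ge\delta n^{-1/2}$. Let $v$ be the drift, which is of order $\eps$. The steps have exponential tails uniformly in $q\in I$. So if $\lambda$ is a small constant multiple of $\eps$, then $\mu_q[e^{-\lambda(S_1-v/2)}]\le e^{-\delta\eps^2}$. Moreover $b(i)\le C\sqrt i\le vi/2$ for $i\ge n_0=\lceil R\eps^{-2}\rceil$, with $R$ a large constant. The maximal inequality for the supermartingale $e^{-\lambda(S_i-vi/2)}$ gives
\begin{equation}\label{eq:late}
\mu_q\left[S_i<b(i)\text{ for some }i\ge n\right]\le e^{-\delta\eps^2n},\qquad n\ge n_0.
\end{equation}
By the Harris inequality, $u_\infty=\lim u_n\ge u_{n_0}(1-e^{-\delta R})$, which is at least a constant times $\eps$.
\end{proof}

\begin{proof}[Proof of the bounds on $t_n$]
We adapt the duality argument for ladder epochs \cite[Chapter XII]{Feller}. Reversing the first $j$ steps shows that $j$ is a $b$-record with probability $u_j$. If $j$ is a $b$-record then, by subadditivity, $j+i$ is a $b$-record if and only if $i$ is a $b$-record of $S_{j+\cdot}-S_j$. Count $0$ as a record, and decompose according to the last record in $[0,n]$:
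\begin{equation}\label{eq:renewal}
\sum_{j=0}^nu_jt_{n-j}=1.
\end{equation}
The sequence $t_n$ is nonincreasing, and $u_j\ge\delta j^{-1/2}$ for $1\le j\le\eps^{-2}$. So for either sign of the drift,
\begin{equation}\label{eq:t}
t_n\le\Big(\sum_{j=0}^nu_j\Big)^{-1}\le C(\eps+n^{-1/2}).
\end{equation}

It remains to treat positive drift and $n\ge\eps^{-2}$. While $S$ is positive, $-S$ has no record. Hence \eqref{eq:t}, applied to the other pair, gives $u_j\le C(\eps+(j+1)^{-1/2})$. Together with the Harris inequality and \eqref{eq:late}, this yields
\[
u_j-u_\infty\le C\left(\eps+(j+1)^{-1/2}\right)e^{-\delta\eps^2j},\qquad j\ge0.
\]
Let $p_j=u_{j-1}-u_j\ge0$ and $z=e^{\alpha\eps^2}$. For a small enough constant $\alpha>0$,
\[
\sum_{j\ge1}p_jz^j=1-u_\infty+(z-1)\sum_{j\ge0}(u_j-u_\infty)z^j\le1-\delta\eps+C\alpha\eps\le1-\frac{\delta\eps}2.
\]
Subtracting two consecutive instances of \eqref{eq:renewal} gives $t_n=\sum_{j=1}^np_jt_{n-j}$. Therefore
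\[
\frac n2\,z^{n/2}\,t_n\le\sum_{j\ge0}t_jz^j=\Big(1-\sum_{j\ge1}p_jz^j\Big)^{-1}\le\frac C\eps.
\]
Since $\eps n\ge\sqrt n$, we conclude that $t_n\le Cn^{-1/2}z^{-n/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:qc}}\label{sec:proof_qc}

We prove part (2) with $q_*$ in place of $q_c$, enlarging $I$ so that it contains $q_*$. Letting $L\to\infty$ then shows that $q_c=q_*$, and part (1) follows from Proposition \ref{prop:gamma}.

\subsection{Upper bound}

Let $G_L$ be the event that $Z$ has an $f$-record $j$ with $\xi_j\ge-L$. It depends only on the sites of $[-L,-1]$. By Corollary \ref{cor:unblock}, for any $n$,
\begin{equation}\label{eq:GL}
\theta_L(q)\le\mu_q[G_L^c]\le t_n+\mu_q[\xi_n<-L],
\end{equation}
where $t_n$ refers to the pair $(Z,f)$. Take $n=\lceil(1-q)L/2\rceil$. The last term is the probability that $[-L,-1]$ contains fewer than $n$ particles, which is at most $Ce^{-\delta L}$. The drift of $Z$ has the sign of $q-q_*$, so Proposition \ref{prop:walk} gives both upper bounds.

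\subsection{Lower bound}

Let $n=L+K+1$. Suppose that $\eta(0)=1$, $\eta(1)=0$, and $-Z_i\ge g(i)$ for $1\le i\le n$. Consider a legal path from $\eta$ acting in $[-L,L]$. Delete all particles except those starting at $\xi_{n-1},\dots,\xi_0$, and translate by $-\xi_n$. Since $\xi_n<-L$, we obtain a legal path of clusters, starting at $X_i=\xi_{n-i}-\xi_n$.

For this cluster $Y_n-Y_{n-i}=-Z_i$, so $n$ is a $g$-record of $Y$. By Corollary \ref{cor:block}, the particle of $\eta$ at the origin never moves, and the path cannot end at $\eta^{0,1}$. Hence
\[
\theta_L(q)\ge q(1-q)\,u_n,
\]
where $u_n$ refers to the pair $(-Z,g)$. Proposition \ref{prop:walk} gives both lower bounds. \qed

\section{Proof of Theorem \ref{thm:D}}\label{sec:proof_D}

In this section $q$ is fixed, constants may depend on it, and $\norm\cdot$ is the norm of $L^2(\mu)$.

\subsection{Preliminaries}

Let $J=J_\varphi$. The quantity $J(\tau_x\eta)$ is the increment, under the exchange at the edge $x$, of the formal sum $\sum_y(y\eta(y)+\varphi(\tau_y\eta))$. Only finitely many terms of this sum change along a finite path. So for any path $\eta=\eta_0,\dots,\eta_n=\eta^{0,1}$, legal or not, which uses the edges $x_1,\dots,x_n$,
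\begin{equation}\label{eq:telescope}
J(\eta)=\sum_{t=1}^nJ(\tau_{x_t}\eta_{t-1}).
\end{equation}
By invariance of $\mu$ under exchanges and translations, for $N$ large,
\begin{align*}
\mu\left[(\eta(0)-\eta(1))J\right]&=2q(1-q)-2\sum_{|x|\le N}\mu\left[(\eta(-x)-\eta(1-x))\varphi\right]\\
&=2q(1-q)-2\mu\left[(\eta(-N)-\eta(N+1))\varphi\right].
\end{align*}
The last expectation vanishes because $\varphi$ is local. Thus
\begin{equation}\label{eq:L1}
\mu\left[|J_\varphi|\right]\ge2q(1-q).
\end{equation}

\begin{defn}
The \emph{cost} $\kappa(G)$ of an event $G$ is the least $\kappa\in[0,\infty]$ such that $\norm{\One_GJ_\varphi}\le\kappa\norm{\One_{c>0}J_\varphi}$ for all local $\varphi$.
\end{defn}

\begin{lem}\label{lem:cost}
The event $G_\ell$ of Section \ref{sec:proof_qc} satisfies $\kappa(G_\ell)\le(\ell+1)2^{\ell+2}$.
\end{lem}

\begin{proof}
For $\eta\in G_\ell$, Corollary \ref{cor:unblock} gives a legal path from $\eta$ to $\eta^{0,1}$ acting in $[-\ell,1]$. We may assume that it visits no configuration twice. By \eqref{eq:telescope},
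\[
|J(\eta)|\le\sum_\zeta\sum_{x=-\ell}^0\left(\One_{c>0}|J|\right)(\tau_x\zeta),
\]
where $\zeta$ ranges over the rearrangements of $\eta$ inside $[-\ell,1]$. There are at most $2^{\ell+2}$ of them. Averaging over them is a conditional expectation under $\mu$, hence a contraction of $L^2(\mu)$.
\end{proof}

\subsection{Lower bound}

Let $q>q_c$. By \eqref{eq:GL} and Proposition \ref{prop:walk}, there is $\alpha>0$ such that
\begin{equation}\label{eq:exp}
\mu[G_\ell^c]\le Ce^{-\alpha\ell}.
\end{equation}
Near $q_c$ the rate $\alpha$ is too small to offset the cost in Lemma \ref{lem:cost}. The next lemma improves it. If the sites next to the origin are in a bad state, we swap them one by one with distant, well separated sites. This gives a second attempt, whose failure is almost independent of the first.

\begin{lem}\label{lem:square}
Let $G$ be an event depending only on the sites of $\Lambda=[-\ell,-1]$. There is an event $G'$, depending only on the sites of $[-\ell(\ell+2),-1]$, such that
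\[
\mu[(G')^c]\le\frac{4\ell^3}{\min(q,1-q)}\,\mu[G^c]^2\qquad\text{and}\qquad\kappa(G')\le8\ell^3\kappa(G).
\]
\end{lem}

\begin{proof}
For $i=1,\dots,\ell$ let $v_i=i-\ell-1$ and $w_i=-(i+1)\ell$. The $v_i$ list $\Lambda$ from left to right. The $w_i$ lie outside $\Lambda$, and any $\ell$ consecutive sites contain at most one of them. We define a deterministic sequence of exchanges in $\ell$ stages. Stage $i$ uses the edges
\[
v_i-1,\ v_i-2,\ \dots,\ w_i+1,\ w_i,\ w_i+1,\ \dots,\ v_i-1,
\]
and its net effect is to swap the contents of $v_i$ and $w_i$. After the last stage we append the edge $0$. Call the resulting edges $x_1,\dots,x_n$, so that $x_n=0$ and $n\le4\ell^3$. Let $\eta_t$ be the result of applying the first $t$ exchanges to $\eta$. Each map $\eta\mapsto\eta_t$ is a fixed permutation of coordinates, so it preserves $\mu$. Define
\[
E_t=\{\eta:\tau_{x_t}\eta_{t-1}\in G\},\qquad G'=G\cup\bigcap_{t=1}^nE_t.
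\]
Then $\mu[E_t^c]=\mu[G^c]$, and $G'$ depends only on the sites of $[-\ell(\ell+2),-1]$.

We claim that $E_t$ depends on at most one of the variables $\eta(y)$, $y\in\Lambda$. Suppose that step $t$ belongs to stage $i$. The sites to the left of $x_t$ then carry the same variables as at the start of the stage (during the leftward sweep) or as at its end (during the rightward sweep). In both cases, the only sites to the left of $x_t$ that can carry a variable from $\Lambda$ are $w_1,\dots,w_i$. At most one of these lies in $[x_t-\ell,x_t-1]$. At step $n$, the interval $\Lambda$ carries none of its original variables. This proves the claim.

Thus $G^c$ and $E_t^c$ are conditionally independent given a single variable. Conditioning on it gives
\[
\mu[G^c\cap E_t^c]\le\frac{\mu[G^c]^2}{\min(q,1-q)},
\]
and the first bound follows by summing over $t$.

The edges $x_1,\dots,x_{n-1}$ involve only negative sites. So the path using the edges $x_1,\dots,x_{n-1},0,x_{n-1},\dots,x_1$ leads from $\eta$ to $\eta^{0,1}$, and the two uses of $x_t$ see the same configuration on $[x_t-\ell,x_t-1]$. On $\bigcap_tE_t$, formula \eqref{eq:telescope} therefore expresses $J$ as a sum of $2n-1$ terms, each equal to $\One_GJ$ composed with a measure preserving map. Hence $\norm{\One_{G'}J}\le2n\norm{\One_GJ}$, which is the second bound.
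\end{proof}

Choose $k$ such that $e^{-2^k\alpha}\le1/9$, and apply Lemma \ref{lem:square} $k$ times, starting from $G_\ell$. Since $k$ does not depend on $\ell$, all the lengths involved are polynomial in $\ell$. By \eqref{eq:exp} and Lemma \ref{lem:cost}, we obtain events $\tilde G_\ell$ with
\[
\mu[\tilde G_\ell^c]\le C\ell^C9^{-\ell},\qquad\kappa(\tilde G_\ell)\le C\ell^C2^\ell.
\]
Set $\tilde G_0=\emptyset$. Almost every $\eta$ belongs to $\tilde G_\ell\setminus\tilde G_{\ell-1}$ for some $\ell\ge1$. By \eqref{eq:L1} and the Cauchy--Schwarz inequality,
\[
2q(1-q)\le\sum_{\ell\ge1}\mu[\tilde G_{\ell-1}^c]^{1/2}\,\kappa(\tilde G_\ell)\,\norm{\One_{c>0}J_\varphi}\le C\norm{\One_{c>0}J_\varphi}
\]
for every local $\varphi$. The function $c$ takes finitely many values, so \eqref{eq:D} gives $D(q)>0$.

\subsection{Upper bound}

Let $q\le q_c$. We will construct a local function which changes only when a particle crosses the edge $0$, and which then almost always changes by exactly the number of particles gained by $[1,\infty)$.

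Let $X_1<X_2<\cdots$ be the particles of $\eta$ in $[1,\infty)$; almost surely there are infinitely many. Let $m_j(\eta)$ be the least value of $X'_j$ over all clusters $X'\sim(X_1,\dots,X_j)$, and let $m_0=0$. For $L\ge1$ define
\begin{align*}
\Phi(\eta)&=\max\left\{j-m_j(\eta)/\gamma:\ j\ge0,\ m_j(\eta)\le L\right\},\\
H(\eta)&=\max_{0\le y\le L}\ \sum_{x=1}^y\left(\eta(x)-1/\gamma\right).
\end{align*}

\begin{lem}\label{lem:Phi}
The function $\Phi$ has the following properties.
\begin{enumerate}
\item It depends only on the sites of $[1,s_L]$.
\item It is invariant under legal exchanges at all edges $x\ne0$.
\item $H\le\Phi\le H+2h(L)$.
\item Suppose that $\eta(0)=1$, $\eta(1)=0$, and that $Y_i=\gamma i-X_i$ has a $g$-record $k<H(\eta)$. Then $\Phi(\eta^{0,1})=\Phi(\eta)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $m_j\ge j$, only the indices $j\le L$ matter. Apply Lemma \ref{lem:normal}(1) to $(X_1,\dots,X_j)$. Particles to the right of $s_L$ have $\Delta_i>0$. So the minimizing index, and the equivalent cluster given by that lemma, are determined by $j$ and the sites of $[1,s_L]$.

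(2) An exchange at $x<0$ does not affect $[1,\infty)$. By deletion, a legal exchange at $x>0$ preserves the class of each cluster $(X_1,\dots,X_j)$ under $\sim$.

(3) The maximum defining $H$ is attained at $0$ or at a particle, and $m_j\le X_j$. Hence $H\le\Phi$. If $m_j\le L$, then Lemma \ref{lem:displacement} gives $i\le j$ with
\[
\gamma j-m_j\le\gamma i-X_i+h(L).
\]
This implies $X_i\le L+h(L)$, and so $i-X_i/\gamma=\sum_{x=1}^{X_i}(\eta(x)-1/\gamma)\le H+h(L)$. Therefore $j-m_j/\gamma\le H+2h(L)$.

(4) A $g$-record $k\le K$ would force $X_k=k$, which is impossible since $\eta(1)=0$. Hence $k>K$. Let $j\ge k$. By Corollary \ref{cor:block}, the sites of $[X_k-r,X_k]$ remain filled along every legal path of clusters starting at $(X_1,\dots,X_j)$. By deletion, the same holds starting at $(1,X_1,\dots,X_j)$. The constraints to the right of this block do not involve the sites to its left. So the particles to its right have the same possible motions in both clusters, and
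\[
m_{j+1}(\eta^{0,1})=m_j(\eta)\qquad\text{for all }j\ge k.
\]
The indices $j\le k$ contribute at most $k$ to either maximum, whereas $\Phi(\eta)\ge H(\eta)>k$. The claim follows.
\end{proof}

Take $\varphi=-\Phi$ in \eqref{eq:D}. By (2), whenever $c(\eta)>0$ we have
\[
J_\varphi(\eta)=\eta(0)-\eta(1)-\Phi(\eta^{0,1})+\Phi(\eta).
\]
This expression changes sign under $\eta\mapsto\eta^{0,1}$, so it suffices to consider $\eta(0)=1$ and $\eta(1)=0$. The exchange modifies $H$ by at most $1$, so $|J_\varphi|\le2+2h(L)$ by (3). By (4), $J_\varphi=0$ if $Y$ has a $g$-record in $[1,n]$ and $H>n$.

The walk $Y$ has the law of $-Z$, whose drift is nonnegative. By Proposition \ref{prop:walk}, the probability that it has no $g$-record in $[1,n]$ is at most $Cn^{-1/2}$. The walk defining $H$ also has nonnegative drift, so $\mu[H\le n]\le CnL^{-1/2}$ by \eqref{eq:classical}. Choosing $n=\lceil L^{1/3}\rceil$, we get
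\[
D(q)\le C\,h(L)^2L^{-1/6}\xrightarrow{L\to\infty}0.
\]

Finally, \eqref{eq:D} expresses $D$ as an infimum of continuous functions of $q$, so $D$ is upper semicontinuous. Since $D(q_c)=0$, it follows that $D(q)\to0$ as $q\downarrow q_c$. \qed

\section{Remark on self-organized criticality}\label{sec:SOC}

Let $\omega_N$ be the configuration whose vacancies are exactly the sites of $[1,N]$. It is argued heuristically in \cite[Section 7]{Sh} that these vacancies spread until their density is $q_c$. The results of Section \ref{sec:packing} prove this for every one-sided model. As shown below, only finitely many configurations are connected to $\omega_N$. The process started at $\omega_N$ therefore converges to the uniform measure $\pi_N$ on them.

\begin{prop}\label{prop:SOC}
For $N$ large, the following holds with $\pi_N$-probability at least $1-1/N$. The rightmost vacancy is within $C\log N$ of $N/q_c$, and for all $1\le y\le N/q_c$ the number of vacancies in $[1,y]$ is within $C\sqrt{N\log N}$ of $q_cy$.
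\end{prop}

\begin{proof}
By \eqref{eq:O2}, the half-line $(-\infty,0]$ stays filled. The other particles start at $X_i=N+i$, so $Y_i=(\gamma-1)i-N$ for $i\ge1$. Thus $k$ is a $g$-record as soon as $(\gamma-1)k-N\ge g(k)$. This holds for some $k=N/(\gamma-1)+O(\log N)$. By Corollary \ref{cor:block}, the vacancies stay in $[1,M]$, where $M=N+k$ satisfies $0\le M-N/q_c\le C\log N$.

Let $p=\lceil f(k)\rceil$ and $n=\lfloor(N-p)/(\gamma-1)\rfloor\le k$. Consider a cluster with $X_n=N+n$ and $X_i\ge p+\gamma i$ for all $i$. Its translate by $-r$ is sparse. By Lemma \ref{lem:sparse}(2) and screening, filling all sites outside $[1,N+n]$ turns it into a configuration connected to $\omega_N$.

We count these clusters by the usual cyclic shift argument. Since $N+n-p\ge\gamma n$, every composition of $N+n-p$ into $n$ positive parts has a cyclic shift whose $i$-th partial sum is at least $\gamma i$ for all $i$. So their number is at least
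\[
\frac1n\binom{N+n-p-1}{n-1}\ge N^{-C}\binom{N+k}{k}.
\]
Here we used that $p$ and $k-n$ are $O(\log N)$, while $k/N$ is bounded away from $0$ and $\infty$.

It follows that $\pi_N\le N^C\nu$, where under $\nu$ the vacancies form a uniform $N$-element subset of $[1,M]$. Under $\nu$, the last $t$ sites of $[1,M]$ are filled with probability at most $(1-N/M)^t$. By Hoeffding's inequality for sampling without replacement \cite{Hoeffding}, the number of vacancies in $[1,y]$ differs from $yN/M$ by more than $t$ with probability at most $2e^{-2t^2/M}$. A union bound completes the proof.
\end{proof}

The simulations in \cite{Sh} suggest deviations of order $N^{2/3}$ for the cumulative occupation. Proposition \ref{prop:SOC} shows that, in the stationary state of this experiment, the asymptotic exponent is at most $1/2$.

\begin{thebibliography}{99}

\bibitem{BT} L.~Bertini and C.~Toninelli. Exclusion processes with degenerate rates: convergence to equilibrium and tagged particle. \emph{J. Stat. Phys.} 117, 2004.

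\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd edition. Wiley, 1971.

\bibitem{HT} I.~Hartarsky and C.~Toninelli. \emph{Kinetically Constrained Models}. Monograph, 2024.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.

\bibitem{KA} W.~Kob and H.~C. Andersen. Kinetic lattice-gas model of cage effects in high-density liquids and a test of mode-coupling theory of the ideal-glass transition. \emph{Phys. Rev. E} 48, 1993.

\bibitem{Kozlov} M.~V. Kozlov. On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. \emph{Theory Probab. Appl.} 21, 1976.

\bibitem{MKH} A.~Morningstar, V.~Khemani and D.~A. Huse. Kinetically constrained freezing transition in a dipole-conserving system. \emph{Phys. Rev. B} 101, 214205, 2020.

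\bibitem{PP} R.~Pemantle and Y.~Peres. Critical random walk in random environment on trees. \emph{Ann. Probab.} 23, 1995.

\bibitem{ShNC} A.~Shapira. Noncooperative models of kinetically constrained lattice gases. 2024.

\bibitem{ShTh} A.~Shapira. A Thomson-type variational principle for diffusion coefficients. arXiv:2606.04636, 2026.

\bibitem{Sh} A.~Shapira. Universality in dimension $1$ of kinetically constrained lattice gases. arXiv:2608.13208, 2026.

\bibitem{Spohn} H.~Spohn. \emph{Large Scale Dynamics of Interacting Particles}. Springer, 1991.

\bibitem{WY} C.~Wang and Z.-C. Yang. Freezing transition in particle-conserving East model. arXiv:2307.01993, 2023.

\end{thebibliography}

\end{document}
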